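# A short proof that bounded prisms are weakly proregular

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yekutieli proved that the ideal $I+(p)$ of a bounded prism $(A,I)$ is weakly proregular. We prove this directly from the definition. A fixed number of steps down the Koszul tower sends cycles of positive degree into $I$ times the cycles, and repeating this turns them into boundaries. The argument uses only that $I$ is finitely generated and flat and that $A/I$ has bounded $p$-torsion.

## 1. The theorem and earlier proofs

All rings are commutative, and none is assumed noetherian.

Let $a_0,\dots,a_r$ be elements of a ring $A$. For $n\ge1$, let $K(n)$ be the Koszul complex of $a_0^n,\dots,a_r^n$. This is the exterior algebra over $A$ on generators $e_0,\dots,e_r$ of homological degree $1$, with the graded derivation $d$ given by $de_i=a_i^n$. For $m\ge n$, the *transition map* is the homomorphism of differential graded $A$-algebras
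$$\mu:K(m)\to K(n),\qquad e_i\mapsto a_i^{m-n}e_i .$$
A composite of transition maps is a transition map.

The sequence is *weakly proregular* if for all $q,n\ge1$ there is an $m\ge n$ such that $H_q(K(m))\to H_q(K(n))$ is zero. An ideal is weakly proregular if some weakly proregular sequence generates it.

**Theorem A** (Yekutieli [Ye, Theorems 0.7 and 7.3]). *If $(A,I)$ is a bounded $p$-adic prism, then the ideal $I+(p)$ is weakly proregular.*

As in [Ye], only two parts of the definition of a bounded prism [BS] are used:

- $I$ defines an effective Cartier divisor. Thus $I$ is an invertible $A$-module, and in particular it is finitely generated and flat.
- $A/I$ has bounded $p$-torsion. That is, there is an integer $c\ge1$ such that
$$p^m x\in I\ \Longrightarrow\ p^c x\in I\qquad\text{for all }x\in A,\ m\ge0. \tag{B}$$

So Theorem A is a special case of the following statement, proved in Section 2.

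**Theorem B.** *Let $I=(f_1,\dots,f_r)$, with $r\geq 1$, be an ideal of $A$ that is flat as an $A$-module. Let $p$ be any element of $A$ satisfying* (B) *for some $c\ge1$. Then the sequence $(p,f_1,\dots,f_r)$ is weakly proregular.*

### Earlier proofs

Yekutieli's proof has four stages.

1. Bounded torsion passes to extensions. Hence it passes from $A/(f)$ to every $A/(f^n)$ when $f$ is a nonzerodivisor [Ye, Lemmas 5.8 and 5.9]. This dévissage is also used by Bhatt and Scholze [BS, proof of Lemma 3.7].
2. The Koszul tower of $(f,p)$ is compared with the Koszul complexes of $p^n$ over $A/(f^n)$. This settles the case of principal $I$ [Ye, Theorem 5.12].
3. Weak proregularity localizes and can be glued over a finite open cover [Ye, Proposition 3.6 and Theorem 6.1].
4. The gluing uses the theorem that weak proregularity does not depend on the generating sequence [PSY, Section 6].

Schenzel [S1, Corollary 4.7] shows that the pair $(I,p)$ is *proregular*, which is a condition on colon ideals. His paper also gives a route to Theorem A. It consists of the same dévissage, a passage from proregularity to weak proregularity through Čech cohomology of injective modules, and a local-global principle [S1, Proposition 1.4, Theorem 2.4, Proposition 4.2]. The sequel [S2] studies such pairs through Čech homology and completions. These are the only earlier approaches I know.

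### What is new

The proof below eliminates all four stages. It never considers the rings $A/I^n$ for $n>1$, replaces a complex by a quasi-isomorphic one, reduces to the principal case, or changes generators. It uses no earlier result on weak proregularity. The new observation is the inclusion (3) below, which can be iterated simply because $\mu$ is $A$-linear.

The other ingredients are standard. The iteration is the one in Nakayama's lemma for nilpotent ideals. The strategy of moving cycles into a high power of an ideal times the cycles comes from the noetherian case, where the Artin–Rees lemma does the work (compare [St, Tag 0921]).

Section 3, which is not needed for Theorems A and B, records two by-products. One is an optimal bound for $m$ in terms of $n$. The other is an answer to a question of Disegni left open in [Ye].

## 2. Proof of Theorem B

Let $K(n)$ be the Koszul complex with $de_0=p^n$ and $de_i=f_i^n$ for $1\le i\le r$. Fix $q\ge1$, and let $Z(n)\subseteq K_q(n)$ be the module of cycles of degree $q$.

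**Step 1. After $c$ steps, a cycle has coefficients in $I$.** The map $\mu:K(n+c)\to K(n)$ multiplies $e_i$ by $f_i^c\in I$ for $i\geq 1$. So it sends every basis monomial of positive degree, except possibly $e_0$ itself, into $IK(n)$. The exception matters only for $q=1$. In that case, if $\sum_{i=0}^r x_ie_i\in Z(n+c)$, then
$$p^{n+c}x_0=-\sum_{i=1}^r f_i^{n+c}x_i\in I .$$
By (B), the term $\mu(x_0e_0)=p^cx_0e_0$ also lies in $IK(n)$. Hence
$$\mu\bigl(Z(n+c)\bigr)\subseteq Z(n)\cap IK_q(n). \tag{1}$$

**Step 2. Flatness.** The exact sequence $0\to Z(n)\to K_q(n)\to K_{q-1}(n)$ stays exact after tensoring with $I$. Since $K_j(n)$ is free, multiplication identifies $I\otimes_A K_j(n)$ with $IK_j(n)$. So the kernel of $d$ on $IK_q(n)$ is the image of $I\otimes_AZ(n)$, that is,
$$Z(n)\cap IK_q(n)=I\,Z(n). \tag{2}$$

**Step 3. Iteration.** By (1) and (2),
$$\mu\bigl(Z(n+c)\bigr)\subseteq I\,Z(n)\qquad\text{for every } n\geq 1. \tag{3}$$
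Since $\mu$ is $A$-linear, applying this $N$ times gives
$$\mu\bigl(Z(n+cN)\bigr)\subseteq I^N Z(n).$$
Take $N=rn$, so that $I^N\subseteq(f_1^n,\dots,f_r^n)$ by the pigeonhole principle. For every $z\in Z(n)$ we have $f_i^nz=d(e_i\wedge z)$. Hence $I^NZ(n)$ consists of boundaries, and the map $H_q(K(n+cN))\to H_q(K(n))$ is zero. $\qquad\blacksquare$

This proves Theorem B, and with it Theorem A.

## 3. Two by-products

### The optimal bound

**Proposition C.** *In Theorem B, suppose that $I$ defines an effective Cartier divisor. Then*
$$H_q\bigl(K((c+1)n)\bigr)\to H_q\bigl(K(n)\bigr)$$
*is zero for all $q,n\ge1$. Under these hypotheses, the index $(c+1)n$ cannot be lowered for any $c,n\geq 1$.*

*Proof.* At each prime of $A$ the ideal $I$ is principal, so by Nakayama's lemma one of the $f_i$ generates it there. Hence $I^n=(f_1^n,\dots,f_r^n)$, and we may take $N=n$ in Step 3.

For optimality, let $n\le m<(c+1)n$. Take a prime number $p$ and an indeterminate $f$, and put
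$$A=\mathbb Z\bigl[f,\ p^c/f,\ p^m/f^m\bigr]\subseteq\mathbb Z[f,f^{-1}],\qquad I=fA .$$
Then $f$ is a nonzerodivisor, and (B) holds because $p^c\in I$.

For the sequence $(p,f)$, the element $z=e_0-(p^m/f^m)e_1$ is a cycle of $K(m)$. The boundaries in $K_1(n)$ are the multiples of $p^ne_1-f^ne_0$. If $\mu(z)$ were a boundary, comparing coefficients of $e_0$ would give $p^{m-n}/f^n\in A$.

A monomial in the three generators of $A$ that has degree $-n$ in $f$ must contain the third generator, or contain the second at least $n$ times. So the coefficient of $f^{-n}$ in any element of $A$ is divisible by $p^{\min(m,cn)}$. Since $m-n<\min(m,cn)$, the cycle $\mu(z)$ is not a boundary. $\qquad\blacksquare$

The bound applies to every bounded prism. I do not claim that it is optimal within that smaller class.

### Disegni's question

Suppose that a finitely generated ideal $I\subseteq A$ is weakly proregular, and that the image in $A/I$ of a finitely generated ideal $J$ is weakly proregular. Disegni asked whether $I+J$ must be weakly proregular [Ye, Remark 5.20, (Q3)]. The answer is yes when $I$ is flat, and no in general.

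**Proposition D.** *Let $I=(f_1,\dots,f_r)$ be a flat ideal of $A$. Suppose that the image of $(b_1,\dots,b_s)$ in $A/I$ is weakly proregular. Then $(b_1,\dots,b_s,f_1,\dots,f_r)$ is weakly proregular in $A$.*

*Proof.* Let $K(n)$ be the Koszul tower of the whole sequence, and fix $q\ge1$. Since each $f_i^n$ vanishes modulo $I$, there is a decomposition of complexes
$$K(n)/IK(n)=L(n)\oplus C(n).$$
Here $L(n)$ is the Koszul complex of $b_1^n,\dots,b_s^n$ over $A/I$, and $C(n)$ is spanned by the monomials containing a generator attached to some $f_i$. For $m>n$, the transition map kills $C(m)$ and restricts to the usual transition map $L(m)\to L(n)$. By hypothesis, for each $n$ there is therefore an $m>n$ such that
$$H_q\bigl(K(m)/IK(m)\bigr)\to H_q\bigl(K(n)/IK(n)\bigr)$$
is zero.

Thus every $z\in Z(m)$ satisfies $\mu(z)=dw+u$ for some $w\in K_{q+1}(n)$ and $u\in IK_q(n)$. The element $u$ is a cycle, so $u\in IZ(n)$ by (2), whose proof used only flatness. Hence the image of $H_q(K(m))$ lies in $I\,H_q(K(n))$.

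Iterating, for each $N$ there is an $m'\ge n$ such that the image of $H_q(K(m'))$ lies in $I^NH_q(K(n))$. For $N=rn$ this module is zero, as in Step 3. $\qquad\blacksquare$

**Example.** Let $k$ be a field, and put
$$A=k[b,t,x_1,x_2,\dots]\big/\bigl(t^2,\ t\,b^jx_j : j\ge1\bigr),\qquad I=(t),\quad J=(b).$$
The ideal $I$ is weakly proregular because $t^2=0$. The image of $J$ in the polynomial ring $A/I$ is weakly proregular because $b$ is a nonzerodivisor there.

However, the one-term sequence $(b)$ is not weakly proregular in $A$. For every $m\geq 1$, the element $tx_m\in\operatorname{Ann}(b^m)=H_1(K(m))$ has the nonzero image $tb^{m-1}x_m$ in $H_1(K(1))$.

If two finite sequences generate ideals with the same radical, then one is weakly proregular exactly when the other is ([PSY, Section 6]; see [Ye, Theorem 3.4]). Since $\sqrt{I+J}=\sqrt J$, the ideal $I+J$ is not weakly proregular. This example is the only place where we use that result.

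## References

Statement numbers refer to the arXiv versions.

[BS] B. Bhatt and P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022). arXiv:1905.08229.

[PSY] M. Porta, L. Shaul and A. Yekutieli, *On the homology of completion and torsion*, Algebr. Represent. Theory 17 (2014). arXiv:1010.4386.

[S1] P. Schenzel, *About proregular sequences and an application to prisms*. arXiv:2009.11563.

[S2] P. Schenzel, *On pro-zero homomorphisms and sequences in local (co-)homology*. arXiv:2404.14018.

[St] The Stacks Project Authors, *The Stacks Project*, https://stacks.math.columbia.edu.

[Ye] A. Yekutieli, *Weak proregularity, derived completion, adic flatness, and prisms*, J. Algebra (2021), doi:10.1016/j.jalgebra.2021.04.033. arXiv:2002.04901.
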